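\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}[1]{\mathcal{E}_{#1}}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\ko}{\mathsf{ko}}
\newcommand{\ku}{\mathsf{ku}}
\newcommand{\KO}{\mathsf{KO}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\kq}{\mathsf{kq}}
\newcommand{\KQ}{\mathsf{KQ}}
\newcommand{\KW}{\mathsf{KW}}
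\newcommand{\HH}{\mathsf{H}}
\newcommand{\HZ}{\mathsf{H}\Z}
\newcommand{\LR}{\mathsf{L}(\R)}
\newcommand{\lR}{\mathsf{L}(\R)_{\geq 0}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\Inf}{\mathsf{inf}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rR}{r_{\R}}
\newcommand{\rC}{r_{\C}}
\newcommand{\rG}{r_{C_2}}
\newcommand{\T}{\ko^{tC_2}}
\newcommand{\Ht}{\HH^{tC_2}}

\begin{document}

\title[The $\Einf$-structure on the real realization of $\kq$]{The $\Einf$-structure on the real Betti realization of very effective Hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannwart identified the real Betti realization of very effective Hermitian K-theory $\kq$ with the connective L-theory spectrum $\lR$ as an $\E1$-ring, and asked whether they agree as $\Einf$-rings. We construct a canonical $\Einf$-equivalence. It comes from a recognition theorem: as an $\Einf$-algebra over connective real K-theory $\ko$, the spectrum $\lR$ is determined by its homotopy groups with their $\pi_*\ko$-algebra structure. We also compute the space of all $\ko$-algebra equivalences, identify the $C_2$-equivariant realization of $\kq$ integrally and multiplicatively, and extend the result to all quasi-compact quasi-separated base schemes.
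\end{abstract}
\keywords{Real Betti realization, very effective Hermitian K-theory, L-theory, Tate construction.}

\maketitle
\tableofcontents

\section*{Introduction}

A motivic spectrum $E\in\SH(\R)$ has a complex Betti realization $\rC E$ and a real Betti realization $\rR E$, built from the complex and the real points of smooth varieties. They are the underlying spectrum and the geometric fixed points of a genuine $C_2$-spectrum $\rG E$. All three functors are symmetric monoidal, so they take motivic $\Einf$-rings to $\Einf$-rings. A full computation of a realization should therefore include its $\Einf$-structure.

Let $\kq$ be the very effective cover of the Hermitian K-theory spectrum $\KQ$. Its complex realization is the connective real K-theory spectrum $\ko$ \cite{ARO}. Its real realization was computed by Bannwart. She proved that $\pi_*\rR\kq\cong\Z[x]$ with $|x|=4$, and that there is an equivalence of $\E1$-rings
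\begin{equation}\label{Eq:old}
\rR\kq\;\simeq\;\HZ_{(2)}[t]\times_{\HH\Q[t]}\ko[1/2],\qquad |t|=4
\end{equation}
\cite[Thm.\ 3.9]{Ban}. Hebestreit, Land and Nikolaus had described the L-theory of $\R$ in the same way \cite{HLN}. This gives an equivalence of $\E1$-rings $\rR\kq\simeq\lR$ \cite[Thm.\ 3.18]{Ban}, and \cite[Question 3.19]{Ban} asks whether it has an $\Einf$-refinement.

We show that the two $\Einf$-rings are canonically equivalent. Positive definite forms make both of them into $\ko$-algebras. Both also map to the Tate construction $\T$ for the trivial action. For L-theory this map comes from the duality on K-theory, and for $\rR\kq$ it comes from complex conjugation.

\begin{introthm}[Theorem \ref{Thm:main}]\label{Intro:main}
There is an equivalence of $\Einf$-$\ko$-algebras
\[\theta:\lR\xrightarrow{\ \simeq\ }\rR\kq\]
over $\T$, and it is unique up to contractible choice. It lifts the comparison map $\gamma:\LR\to\rR\KW$ of \cite{Ban}, where $\KW=\KQ[\eta^{-1}]$. Moreover, there is a Cartesian square of $\Einf$-rings
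\[\begin{tikzcd}
\rR\kq \ar[r]\ar[d] & \ko[1/2]\ar[d]\\
\tau_{\geq0}(\T)\ar[r] & \tau_{\geq0}(\T)[1/2].
\end{tikzcd}\]
\end{introthm}

Behind this is a rigidity property of L-theory which makes no reference to motivic spectra. Let $\alpha$ be the standard generator of $\pi_4\ko$.

\begin{introthm}[Theorem \ref{Thm:recognition} and Proposition \ref{Prop:etale}]\label{Intro:recognition}
Let $A$ be an $\Einf$-$\ko$-algebra such that $\pi_*A\cong\Z[x]$ with $|x|=4$, and such that $\alpha$ maps to $8x$. Then $A\simeq\lR$ as $\Einf$-$\ko$-algebras, and the space of such equivalences is
\[\RP^\infty\sqcup\RP^\infty .\]
Moreover, the $\Einf$-cotangent complex of $\ko\to\LR$ vanishes.
\end{introthm}

So if one drops the compatibility with $\T$ in Theorem \ref{Intro:main}, there are exactly two $\ko$-algebra equivalences up to homotopy.

Let $\ko_{C_2}$ be the connective cover of $C_2$-equivariant real K-theory, studied in \cite{GHIR}. Kong showed that $\rG\kq$ and $\ko_{C_2}$ are equivalent $C_2$-spectra after $\eta$-completion, and left the uncompleted statement open \cite[\S2.4]{Kong}. We prove it, together with its multiplicative refinement.

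\begin{introthm}[Theorem \ref{Thm:equivariant} and Proposition \ref{Prop:norms}]
There is an equivalence $\rG\kq\simeq\ko_{C_2}$ of $\Einf$-algebras in genuine $C_2$-spectra. Under the inflation of $\ko$, it is unique up to contractible choice. Any two refinements of this algebra to a $C_2$-$\Einf$-ring (that is, a ring with norms) are equivalent.
\end{introthm}

Real realization amounts to inverting $\rho:\mathbf 1\to\mathbb G_m$ \cite{Bac}. In this form, Theorem \ref{Intro:main} holds over any base, with no regularity assumption.

\begin{introthm}[Theorem \ref{Thm:base}]
For every qcqs scheme $S$, there is an equivalence of $\Einf$-algebras in $\SH(S)$
\[\kq_S[\rho^{-1}]\simeq\lR\otimes\mathbf 1_S[\rho^{-1}].\]
\end{introthm}

Finally, the Tate construction in Theorem \ref{Intro:main} cannot be replaced by the polynomial algebra in \eqref{Eq:old}.

\begin{introprop}[Proposition \ref{Prop:E9}]
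Give $\HZ_{(2)}[t]$ the $\Einf$-structure of the commutative differential graded algebra $\Z_{(2)}[t]$. Then $(\rR\kq)_{(2)}$ and $\HZ_{(2)}[t]$ are not equivalent as $\E9$-rings.
\end{introprop}

\textbf{Strategy for the proof of Theorem \ref{Intro:main}.} For $A$ as in Theorem \ref{Intro:recognition}, the Nishida relations force the identity $Q^0s=s$ on a class of degree $-1$ in $A[x^{-1}]\otimes_\ko\HH\F_2$. Mandell's presentation of the cochains of $BC_2$ \cite{Man} then identifies this algebra with $\HH\F_2^{tC_2}$. Cochain algebras of this kind are formally \'etale, an observation of Mandell and Lurie \cite{Man,DAG}. We can therefore lift along the Postnikov tower of $\ko$ and obtain a map $A\to\T$, which determines $A$. It remains to make $\rR\kq$ into a $\ko$-algebra, which we do by realizing the classifying spaces of the orthogonal groups. Working equivariantly gives a map to $\T$ at the same time, and the existence of this map forces $\alpha\mapsto 8x$.

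The spectrum $\T$ was computed by Davis and Mahowald \cite{DM}. Its identification with the $2$-completion of $\LR$, and the map $\ko\to\LR$, are due to Land, Nikolaus and Schlichting \cite{LNS}. The results that we take from \cite{Ban} are listed in Theorem \ref{Thm:inputs}.

\medskip
\textbf{Organization of the article.} Section \ref{Sect:prelim} collects the facts we need about K-theory, power operations and realization. Theorem \ref{Intro:recognition} is proved in Section \ref{Sect:recognition}, and the other results in Section \ref{Sect:kq}. An index of notation closes the article.

\medskip
\textbf{Conventions and prerequisites}
\begin{itemize}[leftmargin=*]
\item We use $\infty$-categories as in \cite{HA}. Rings, algebras and their maps are $\Einf$ unless we say otherwise. We write $\Map_R$ for the space of maps of $R$-algebras, $\Map$ for that of maps of rings, and $\LL_{A/R}$ for the cotangent complex.
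\item The spectra $\ko,\KO,\ku,\KU$ are topological. Our $\kq$ and $\KQ$ are called $\ko$ and $\KO$ in \cite{Ban}.
\item We put $\HH=\HH\F_2$, and homology has $\F_2$-coefficients. Groups act trivially unless an action is given.
\end{itemize}

\section{A few preliminaries}\label{Sect:prelim}

\subsection{Recollections about topological K-theory}

Let $\beta\in\pi_2\ku$ be the Bott class, and let $\alpha\in\pi_4\ko$ be the generator with complexification $2\beta^2$. Then $\pi_*\ko[1/2]=\Z[1/2][\alpha]$. For a $\ko$-module $M$, put $M_\C=M\otimes_\ko\ku$. Wood's theorem says that $M_\C\simeq M/\eta$. Since $\eta^3=0$ in $\pi_*\ko$, the functor $(-)_\C$ is conservative. Since $\ku$ is a finite $\ko$-module, $(\T)_\C\simeq\ku^{tC_2}$. The $2$-series of the multiplicative formal group is $2z+\beta z^2$, so with $u=-z^{-1}$ we have
\begin{equation}\label{Eq:kut}
\pi_*\ku^{tC_2}=\Z_2[u^{\pm1}],\qquad \beta=2u .
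\end{equation}
The spectrum $\T$ is $2$-complete, and it is the limit of the spectra $(\tau_{\leq n}\ko)^{tC_2}$ \cite[Lem.\ I.2.9 and I.2.6]{NS}.

\begin{Lemma}\label{Lem:unit}
Let $A$ be a $\ko$-algebra and $p$ a prime. If $A_{(p)}\simeq\ko_{(p)}$ as spectra, then the unit $\ko\to A$ is a $p$-local equivalence.
\end{Lemma}
\begin{proof}
The ring $\pi_0A_{(p)}$ is free of rank one over $\Z_{(p)}$, so the unit is a $p$-local isomorphism on $\pi_0$. Both sides are $p$-locally connective and of finite type, so we may work modulo $p$.

Let $p=2$. The module $H^*\ko$ is generated over the Steenrod algebra in degree $0$. Hence $H^*A\to H^*\ko$ is surjective, and it is bijective by counting dimensions.

Let $p$ be odd. The Adams self-map $v_1$ of the Moore spectrum acts on $\pi_*(\ko/p)=\F_p[\alpha]$ as a unit multiple of $\alpha^{(p-1)/2}$ \cite{Adams}. Since $\pi_{2p-1}(\ko/p)=0$, this equality holds between $\ko$-linear self-maps of $\ko/p$. It therefore holds on $A/p$ as well. The action of $v_1$ on $\pi_*(A/p)$ depends only on the spectrum $A_{(p)}$, so it is injective. Thus $\alpha$ acts injectively, and $\F_p[\alpha]\to\pi_*(A/p)$ is injective. It is bijective by counting dimensions.
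\end{proof}

The rationalization of $\ko$ is the free rational algebra on $\alpha$. Hence $\Map(\ko,R)\simeq\Omega^{\infty+4}R$ for every rational ring $R$.

\begin{Lemma}\label{Lem:odd}
Let $M=\Map(\ko,\KO[1/2])$. For $f\in M$, define $c(f)\in\Q$ by $f(\alpha)=c(f)\alpha$.
\begin{enumerate}[label=(\roman*)]
\item The map $c:\pi_0M\to\Q$ is injective, and its values are squares in $\Z_3^\times$.
\item The group $\pi_i(M,f)$ vanishes for $i=1,2$, and is a rational vector space for $i\geq3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $p$ be odd. The $K(1)$-localization of $\ko$ is $\KO^\wedge_p$, and $\pi_0(\KU\otimes\KO)^\wedge_p$ is the ring of continuous $\Z_p$-valued functions on $D_p=\Z_p^\times/\{\pm1\}$. By Goerss--Hopkins obstruction theory \cite[\S7]{GH}, $\Map(\ko,\KU^\wedge_p)$ is the discrete set $D_p$ of Adams operations $\psi^k$. Complex conjugation acts trivially on this set, so $\Map(\ko,\KO^\wedge_p)\simeq D_p$ as well. Note that $\psi^k(\alpha)=k^2\alpha$, and that $k^2$ determines the class of $k$ in $D_p$.

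By the arithmetic square, $M$ is the disjoint union, over $(k_p)\in\prod_{p\neq2}D_p$, of the fibers of
\[\Omega^{\infty+4}\KO_\Q\longrightarrow\Omega^{\infty+4}\Big(\prod_{p\neq2}\KO^\wedge_p\Big)_\Q\]
over $(k_p^2\alpha)_p$. The homotopy groups of these two spaces are rational vector spaces, concentrated in degrees divisible by $4$, and the map is injective on them. So a fiber is nonempty exactly when all the $k_p^2$ equal one rational number. It is then connected, with homotopy groups as in (ii).
\end{proof}

\subsection{Recollections about power operations and Mandell's theorem}

The homotopy groups of an $\HH$-algebra $R$ carry natural additive operations $Q^i:\pi_nR\to\pi_{n+i}R$ \cite[Ch.\ III]{BMMS}. They satisfy the Cartan formula. We have $Q^ir=0$ for $i<|r|$, $Q^{|r|}r=r^2$, and $Q^i1=0$ for $i\neq0$. On the cohomology of a space, $Q^{-i}=\Sq^i$ for $i\geq 0$ and $Q^i=0$ for $i>0$. On the homology of a ring, one of the Nishida relations reads
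\begin{equation}\label{Eq:Nishida}
\Sq^2_*Q^4=Q^2+Q^3\Sq^1_*.
\end{equation}

\begin{thm}[{\cite[\S6]{Man}, see also \cite[\S2.2]{DAG}}]\label{Thm:Mandell}
Let $F$ be the free $\HH$-algebra on a class $s$ of degree $-1$, and define $\wp:F\to F$ by $s\mapsto s-Q^0s$. Then $\HH^{BC_2}$ is the pushout of $\wp$ along the augmentation $F\to\HH$, with $s$ mapping to the generator of $H^1(BC_2)$.
\end{thm}

Recall that $\Ht=\HH^{BC_2}[s^{-1}]$ has homotopy ring $\F_2[s^{\pm1}]$. Part (i) of the next lemma is a special case of the \'etaleness result in \cite[\S2.4]{DAG}.

\begin{Lemma}\label{Lem:Ht}
We have (i) $\LL_{\Ht/\HH}=0$, and (ii) $\Map_\HH(\Ht,\Ht)\simeq\RP^\infty\sqcup\RP^\infty$.
\end{Lemma}
\begin{proof}
(i) The module $\LL_{F/\HH}$ is free on $ds$. Grade $F$ by giving $s$ weight $1$. Then $Q^0s$ has weight $2$, so $d(Q^0s)=a\,ds$ with $a\in\pi_0F$ of weight $1$. The weight $1$ part of $F$ is $\Sigma^{-1}\HH$, so $a=0$. Thus $\wp$ induces an equivalence on cotangent complexes, and its relative cotangent complex vanishes. The claim follows by base change and localization.

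(ii) Put $R=\Ht$. The space $\Map_\HH(F,R)=\Omega^\infty\Sigma R$ has two components $Y_0$ and $Y_s$, and $\pi_jY_0\cong\pi_jY_s\cong\pi_{j-1}R=\F_2$ for $j\geq1$. By Theorem \ref{Thm:Mandell}, the space we want is the fiber of $\wp^*:Y_s\to Y_0$.

An element of $\pi_j(Y_s,s)$ is a class $s+r\epsilon\in\pi_{-1}(R^{S^j})$, where $\epsilon$ generates $\tilde H^j(S^j)$ and $r\in\pi_{j-1}R$. By the Cartan formula, $\wp^*$ sends it to $(r-Q^0r)\epsilon$. For $j\geq2$ we have $Q^0r=0$, so $\wp^*$ is bijective on $\pi_j$. For $j=1$ we have $Q^0r=r^2=r$, so $\wp^*$ is zero on $\pi_1$. The fiber therefore has two components, each of which is a $K(\Z/2,1)$.
\end{proof}

\subsection{Recollections about realization functors and L-theory}

The functor $\rG:\SH(\R)\to\Sp^{C_2}$ is the symmetric monoidal, colimit-preserving extension of $X\mapsto\Sigma^\infty_+X(\C)$ \cite{HO}, \cite[\S11]{BH}. Its underlying spectrum is $\rC$, and $\Phi^{C_2}\rG\simeq\rR$.

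An algebra $E$ in $\Sp^{C_2}$ is the same as a triple consisting of a ring $E^e$ with $C_2$-action, a ring $\Phi^{C_2}E$, and a ring map $\Phi^{C_2}E\to(E^e)^{tC_2}$; see for example \cite[\S2.2]{Yang}. Let $\Inf:\Sp\to\Sp^{C_2}$ be the inflation functor. The triple of $\Inf(\ko)$ is $(\ko,\ko,\ko\to\T)$. We deduce:
\begin{equation}\label{Eq:recollement}
\parbox{0.86\textwidth}{The functor $\Phi^{C_2}$ is an equivalence from the category of $\Inf(\ko)$-algebras $E$ whose unit $\ko\to E^e$ is an equivalence to the category of $\ko$-algebras over $\T$.}
\end{equation}

Let $w:\rR\kq\to\rR\KW$ be the canonical map. We use the following known results.

\begin{thm}\label{Thm:inputs}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite[Lem.\ 2.13]{ARO} There is an equivalence of spectra $\rC\kq\simeq\ko$.
\item \cite[Prop.\ 3.1 and 2.16]{Ban} We have $\pi_*\rR\kq\cong\Z[x]$ with $|x|=4$, and $\rR\kq[1/2]\simeq\ko[1/2]$.
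\item \cite[Thm.\ A and Ex.\ 9.2]{LNS} There is a ring map $\tau:\ko\to\LR$. We have $\pi_*\LR=\Z[b^{\pm1}]$ with $|b|=4$, and $\tau(\alpha)=8b$.
\item \cite[Prop.\ 2.15, Prop.\ 3.10 and the proof of Thm.\ 3.9]{Ban} There are a ring map $\gamma:\LR\to\rR\KW$ and an equivalence of rings $\rR\KW\simeq\KO[1/2]$. Moreover $\gamma(b)=\pm w(x)$.
\end{enumerate}
\end{thm}

Part (iv) is needed only to show that $\theta$ lifts $\gamma$.

\section{A recognition theorem for $\lR$}\label{Sect:recognition}

\begin{Def}
A $\ko$-algebra $A$ is \emph{of L-type} if $\pi_*A\cong\Z[x]$ with $|x|=4$, and the unit sends $\alpha$ to $8x$.
\end{Def}

By Theorem \ref{Thm:inputs}(iii), $\lR$ is of L-type. For any $A$ of L-type, the unit $\ko[1/2]\to A[1/2]$ is an equivalence.

\subsection{Base change to $\ku$ and to $\HH$}

\begin{Lemma}\label{Lem:ku}
Let $A$ be a $\ko$-algebra with $\pi_*A\cong\Z[x]$ and $|x|=4$.
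\begin{enumerate}[label=(\roman*)]
\item The $\Z[x]$-module $\pi_*A_\C$ is free on $1$ and a class $u$ with $\beta=2u$. We have $u^2=mx$ for an integer $m$, and the unit sends $\alpha$ to $8mx$.
\item Suppose that $f:A\to\T$ is a map of $\ko$-algebras. Then $m$ is odd, $\pi_*\T=\Z_2[f(x)^{\pm1}]$, and $f$ exhibits $\tau_{\geq0}(\T)$ as the $2$-completion of $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The boundary map $\partial:\ku\to\Sigma^2\ko$ in Wood's sequence sends $\beta$ to $\pm2$, because $\eta\in\pi_1\ko$ has order $2$. Since $\pi_1A=0$, we get exact sequences
\[0\to\pi_nA\to\pi_nA_\C\xrightarrow{\ \partial\ }\pi_{n-2}A\to0 .\]
In particular $\partial:\pi_2A_\C\to\Z$ is bijective, so $u=\beta/2$ exists and $\partial u=\pm1$. This gives the basis. As $\pi_4A_\C=\pi_4A$, we have $u^2=mx$ for some $m$. Finally $\alpha=2\beta^2=8u^2=8mx$.

(ii) The map $f_\C:A_\C\to\ku^{tC_2}$ sends $u$ to $\beta/2$, which is invertible by \eqref{Eq:kut}. The equation $mf(x)=u^2$ shows that $m$ is odd and that $f(x)$ is invertible in $\ku^{tC_2}$. By conservativity of $(-)_\C$, it is invertible in $\T$. The map $A[x^{-1}]_\C\to\ku^{tC_2}$ is an equivalence modulo $2$, by (i) and \eqref{Eq:kut}. By conservativity again, so is $A[x^{-1}]\to\T$. The remaining claims follow because $\T$ is $2$-complete.
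\end{proof}

\begin{Prop}\label{Prop:fiber}
Let $A$ be of L-type. Then there is an equivalence of $\HH$-algebras $A[x^{-1}]\otimes_\ko\HH\simeq\Ht$, under which $x$ corresponds to $s^{-4}$.
\end{Prop}
\begin{proof}
Put $B=A\otimes_\ko\HH$.

\medskip
\textbf{Step 1:} \emph{The homotopy groups of $B$.} By Lemma \ref{Lem:ku} we have $\pi_*A_\C=\Z[u]$, with $u^2=x$ and $\beta=2u$. Hence $A\otimes_\ko\HZ=A_\C/\beta$ has homotopy ring $\Z[u]/(2u)$. The spectrum $B$ is its reduction modulo $2$. So $\pi_*B$ has the $\F_2$-basis
\[u^k,\quad vu^k\qquad(k\geq0),\]
where $v$ is the nonzero class of degree $3$.

\medskip
\textbf{Step 2:} \emph{We show that $v^2=u^3$ and $Q^4u=u^3$.} Let $h:H_*A\to\pi_*B$ be induced by the map of $\HH$-algebras $A\otimes\HH\to A\otimes_\ko\HH$. It commutes with products and with the operations $Q^i$.

The dual Steenrod algebra is free over $H_*\ko$, with quotient $\mathcal A(1)_*$. Thus $\pi_*(\HH\otimes_\ko\HH)=\mathcal A(1)_*$, and the self-maps $\Sq^1$ and $\Sq^2$ of $\HH$ lift to $\ko$-linear maps. They are fixed by the antipode, so they act on $H_*A$ as $\Sq^1_*$ and $\Sq^2_*$. It follows that $\ker h$ is stable under $\Sq^1_*$ and $\Sq^2_*$.

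The map $A\to\HZ$ has $4$-connective fiber, so it is an isomorphism on homology in degrees at most $3$. Hence $H_1A=0$, and there are classes $y_2\in H_2A$ and $y_3\in H_3A$ with
\[\Sq^2_*y_2=1,\qquad \Sq^1_*y_3=y_2 .\]
Since $h(1)\neq0$, neither class lies in $\ker h$. So $h(y_2)=u$ and $h(y_3)=v$. The Cartan formula and \eqref{Eq:Nishida} give
\[\Sq^2_*(y_3^2)=(\Sq^1_*y_3)^2=y_2^2,\qquad \Sq^2_*Q^4y_2=Q^2y_2+Q^3\Sq^1_*y_2=y_2^2 .\]
As $h(y_2^2)=u^2\neq0$, neither $y_3^2$ nor $Q^4y_2$ lies in $\ker h$. Both therefore map to the nonzero class $u^3$ of $\pi_6B$.

\medskip
\textbf{Step 3:} \emph{We apply Mandell's theorem.} In $\pi_*B[x^{-1}]$, put $s=uv^{-1}$. By Steps 1 and 2, we have $\pi_*B[x^{-1}]=\F_2[s^{\pm1}]$ and $u=s^{-2}$. The Cartan formula gives $(Q^2s^{-1})^2=Q^4u=s^{-6}$, so $Q^2s^{-1}=s^{-3}$. Applying it once more,
\[0=Q^1(s\cdot s^{-1})=Q^{-1}s\cdot Q^2s^{-1}+Q^0s\cdot Q^1s^{-1}=s^{-1}+Q^0s\cdot s^{-2}.\]
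Thus $Q^0s=s$. By Theorem \ref{Thm:Mandell}, there is a map of $\HH$-algebras $\HH^{BC_2}\to B[x^{-1}]$ sending $s$ to $s$. It extends to $\Ht=\HH^{BC_2}[s^{-1}]$, and the extension is an isomorphism on homotopy groups.
\end{proof}

\subsection{Lifting to the Tate construction}

\begin{Prop}\label{Prop:etale}
If $A$ is of L-type, then $\LL_{A[x^{-1}]/\ko}=0$. In particular $\LL_{\LR/\ko}=0$.
\end{Prop}
\begin{proof}
Let $N=(\LL_{A[x^{-1}]/\ko})_\C$, a module over $A[x^{-1}]_\C$. It suffices to show that $N=0$. We have
\[N/(\beta,2)\simeq\LL_{A[x^{-1}]/\ko}\otimes_\ko\HH=0\]
by base change, Proposition \ref{Prop:fiber} and Lemma \ref{Lem:Ht}(i). Since $\beta=2u$ with $u$ invertible, this says that $(N/2)/2=0$. But $2$ acts nilpotently on $N/2$, so $N/2=0$ and $N\simeq N[1/2]$. Finally, $A[x^{-1}][1/2]\simeq\ko[1/2][\alpha^{-1}]$ is a localization of $\ko$, so $N[1/2]=0$.
\end{proof}

\begin{Prop}\label{Prop:maps}
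If $A$ is of L-type, then $\Map_\ko(A,\T)\simeq\RP^\infty\sqcup\RP^\infty$. In particular, this space is nonempty.
\end{Prop}
\begin{proof}
By Lemma \ref{Lem:ku}(ii), every $\ko$-algebra map $A\to\T$ inverts $x$. So we must compute $G(\T)$, where $G=\Map_\ko(A[x^{-1}],-)$. The functor $G$ preserves limits. By Proposition \ref{Prop:etale}, it sends square-zero extensions of $\ko$-algebras to equivalences.

The endofunctor $R\mapsto R^{tC_2}$ of $\ko$-algebras preserves finite limits. Trivial square-zero extensions of $R$ are the infinite loop objects of the category of algebras over $R$ \cite[\S7.3.4]{HA}, so this functor preserves them. It therefore preserves all square-zero extensions, as these are pullbacks of the zero sections of trivial ones.

The maps $\tau_{\leq n}\ko\to\tau_{\leq n-1}\ko$ and $\HZ/2^{n+1}\to\HZ/2^n$, for $n\geq1$, are square-zero extensions of $\ko$-algebras \cite[\S7.4.1]{HA}. We have
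\[\T\simeq\lim_n(\tau_{\leq n}\ko)^{tC_2},\qquad \HZ^{tC_2}\simeq\lim_n(\HZ/2^n)^{tC_2}.\]
The second equivalence holds because the tower $\hat H^i(C_2;\Z/2^n)$ is constant with value $\Z/2$ for $i$ even, and has zero transition maps for $i$ odd. We conclude that
\[G(\T)\simeq G(\HZ^{tC_2})\simeq G(\Ht)\simeq\Map_\HH(A[x^{-1}]\otimes_\ko\HH,\Ht).\]
Now apply Proposition \ref{Prop:fiber} and Lemma \ref{Lem:Ht}(ii).
\end{proof}

\subsection{The recognition theorem}

\begin{thm}\label{Thm:recognition}
Let $A$ and $A'$ be of L-type, and let $f:A\to\T$ be a map of $\ko$-algebras (one exists by Proposition \ref{Prop:maps}).
\begin{enumerate}[label=(\roman*)]
\item There is a Cartesian square of $\ko$-algebras
\[\begin{tikzcd}
A\ar[r]\ar[d,"f"'] & \ko[1/2]\ar[d]\\
\tau_{\geq0}(\T)\ar[r] & \tau_{\geq0}(\T)[1/2].
\end{tikzcd}\]
\item Composition with $f$ is an equivalence $\Map_\ko(A',A)\simeq\Map_\ko(A',\T)\simeq\RP^\infty\sqcup\RP^\infty$.
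\item Every $\ko$-algebra map $A'\to A$ is an equivalence.
\end{enumerate}
In particular, $A\simeq\lR$ as $\ko$-algebras.
\end{thm}
\begin{proof}
By Lemma \ref{Lem:ku}(ii) and the equivalence $\ko[1/2]\simeq A[1/2]$, the square in (i) is the arithmetic square of $A$ at the prime $2$.

Let $R$ be a $\ko$-algebra in which $2$ is invertible. Then $\Map_\ko(A',R)$ is contractible, because $A'[1/2]\simeq\ko[1/2]$. Mapping $A'$ into the square therefore gives $\Map_\ko(A',A)\simeq\Map_\ko(A',\tau_{\geq0}(\T))$. Since $A'$ is connective, (ii) follows from Proposition \ref{Prop:maps}.

A $\ko$-algebra map $A'\to A$ preserves $\alpha$, hence the polynomial generator $\alpha/8$. This proves (iii). For the last claim, take $A'=\lR$.
\end{proof}

\section{The real realization of $\kq$}\label{Sect:kq}

\subsection{Positive definite forms}

\begin{Prop}\label{Prop:forms}
There is a canonical map of algebras $\Inf(\ko)\to\rG\kq$ in $\Sp^{C_2}$, and it is an equivalence on underlying spectra.
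\end{Prop}
\begin{proof}
For a commutative $\R$-algebra $R$, let $\mathcal V(R)$ be the groupoid whose objects are the forms $(R^n,\sum_ix_iy_i)$ for $n\geq0$, and whose morphisms are the isometries. Thus $\mathcal V(R)=\bigsqcup_nBO_n(R)$. Orthogonal sum and tensor product make $\mathcal V$ into a functor to bipermutative groupoids, hence to $\Einf$-semiring spaces. Let $\mathcal K$ be its objectwise group completion, a functor to connective rings \cite{GGN}. We regard $\mathcal V$ and $\mathcal K$ as presheaves on smooth affine $\R$-schemes.

\medskip
\textbf{Step 1:} \emph{A map to $\kq$.} Let $\sigma$ be the symmetric monoidal, colimit-preserving functor from presheaves of spectra on smooth affine $\R$-schemes to $\SH(\R)$ which extends $X\mapsto\Sigma^\infty_+X$. Its right adjoint sends $E$ to $\Gamma(-,E)$. The ring structure on $\KQ$ lifts that of the Grothendieck--Witt presheaf, which is given by the tensor product of forms (\cite[Lem.\ 7.4]{HJNY}; see also \cite[Rmk.\ 2.13]{Ban}). The inclusion of $\mathcal V$ into the groupoid of all nondegenerate symmetric forms therefore induces a map of algebras $\mathcal K\to\Gamma(-,\KQ)$. It is adjoint to a map $\sigma\mathcal K\to\KQ$. Since $\mathcal K$ is connective, $\sigma\mathcal K$ is very effective. So this map lifts uniquely to a map of algebras $\sigma\mathcal K\to\kq$.

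\medskip
\textbf{Step 2:} \emph{We show that $\rG\sigma\mathcal K\simeq\Inf(\ko)$.} Let $r$ be the colimit-preserving extension of $X\mapsto X(\C)$, from presheaves of spaces on smooth affine $\R$-schemes to presheaves on the orbit category of $C_2$. It preserves finite products. Hence it preserves semirings and commutes with group completion \cite{GGN}. The functor $\rG\sigma$ is the stabilization of $r$, followed by the canonical functor from presheaves of spectra on the orbit category to $\Sp^{C_2}$. The latter sends a constant presheaf $E$ to $\Inf(E)$. So it suffices to show that the semiring $r\mathcal V$ is constant, with group completion $\ko$.

For a presheaf $P$, let $\bar P$ be its left Kan extension from smooth $\R$-algebras to all commutative $\R$-algebras. Write $C(\Delta^m,k)$ for the ring of continuous $k$-valued functions on the $m$-simplex. Then
\[(rP)(C_2/C_2)\simeq\big|\bar P(C(\Delta^\bullet,\R))\big|,\qquad (rP)(C_2/e)\simeq\big|\bar P(C(\Delta^\bullet,\C))\big| .\]
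Indeed, both sides preserve colimits in $P$, and for representable $P$ the right-hand sides are the singular complexes of the real and complex points. By the bar construction, $\mathcal V$ is a colimit of functors represented by the smooth affine schemes $O_n^j$. So $\bar{\mathcal V}=\mathcal V$.

It follows that the two values of $r\mathcal V$ are the classifying spaces of the topological bipermutative groupoids $\bigsqcup_nO_n(\R)$ and $\bigsqcup_nO_n(\C)$. The restriction map between them is an equivalence, as $O_n(\R)$ is a maximal compact subgroup of $O_n(\C)$. Thus $r\mathcal V$ is constant. Its group completion is the standard model of the ring $\ko$.

\medskip
\textbf{Step 3:} \emph{Conclusion.} Applying $\rG$ to the map of Step 1 gives $\Inf(\ko)\to\rG\kq$. The underlying map $\ko\to\rC\kq$ is an equivalence by Theorem \ref{Thm:inputs}(i) and Lemma \ref{Lem:unit}.
\end{proof}

By \eqref{Eq:recollement}, we obtain ring maps
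\[\ko\xrightarrow{\ \iota\ }\rR\kq\xrightarrow{\ \phi\ }\T\]
which make $\rR\kq$ into a $\ko$-algebra over $\T$.

\begin{Prop}\label{Prop:Ltype}
The $\ko$-algebra $\rR\kq$ is of L-type.
\end{Prop}
\begin{proof}
By Theorem \ref{Thm:inputs}(ii) and Lemma \ref{Lem:ku}(i), we have $\iota(\alpha)=8mx$ for an integer $m$. Lemma \ref{Lem:ku}(ii), applied to $\phi$, shows that $m$ is odd. By Theorem \ref{Thm:inputs}(ii) and Lemma \ref{Lem:unit}, $\iota$ is an equivalence at every odd prime, so no odd prime divides $m$. Thus $m=\pm1$, and we replace $x$ by $mx$.
\end{proof}

\subsection{Main result: comparison with the L-theory of $\R$}

We first recall from \cite[\S\S3--4]{LNS} how $\LR$ maps to $\T$. There is a commutative square of rings
\[\begin{tikzcd}
\mathsf{GW}_{\mathsf{top}}(\R)\ar[r]\ar[d] & \LR\ar[d]\\
\mathsf k(\R)^{hC_2}\ar[r] & \mathsf k(\R)^{tC_2}.
\end{tikzcd}\]
Here $\mathsf{GW}_{\mathsf{top}}(\R)$ is topological Grothendieck--Witt theory, and $\mathsf k(\R)$ is the spectrum $\ko$ with the action given by duality. The map $\tau$ is the composite of the top arrow with the ring map $\ko\to\mathsf{GW}_{\mathsf{top}}(\R)$ given by positive definite forms. Composing with the left arrow instead gives an equivariant ring map $\ko\to\mathsf k(\R)$. This is an equivalence, for instance by Lemma \ref{Lem:unit}. The right arrow thus gives a map of $\ko$-algebras
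\[\xi:\lR\longrightarrow\T .\]

\begin{thm}\label{Thm:main}
The space of $\ko$-algebra maps $\theta:\lR\to\rR\kq$, together with a homotopy of $\ko$-algebra maps $\phi\theta\simeq\xi$, is contractible. The map $\theta$ is an equivalence, and $w\theta$ is homotopic to the restriction of $\gamma$ as a ring map. Moreover, the square in Theorem \ref{Intro:main} is Cartesian.
\end{thm}
\begin{proof}
By Proposition \ref{Prop:Ltype}, we may apply Theorem \ref{Thm:recognition} with $A=\rR\kq$, $f=\phi$ and $A'=\lR$. The space in the statement is the fiber over $\xi$ of the equivalence in part (ii), so it is contractible. Parts (iii) and (i) show that $\theta$ is an equivalence and that the square is Cartesian.

It remains to compare $w\theta$ and $\gamma$. Identify their target with $\KO[1/2]$. Since $\tau$ induces an equivalence $\ko[1/2]\simeq\lR[1/2]$, it is enough to compare $w\theta\tau\simeq w\iota$ with $\gamma\tau$. These maps send $\alpha$ to $8w(x)$ and to $8\gamma(b)=\pm8w(x)$. So in the notation of Lemma \ref{Lem:odd}, we have $c(w\iota)=\pm c(\gamma\tau)$. Both numbers are squares in $\Z_3^\times$, and $-1$ is not. Hence they are equal, and the two maps are homotopic.
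\end{proof}

\subsection{The $C_2$-equivariant realization}

Let $\ko_{C_2}=\tau_{\geq0}\KO_{C_2}$. Vector bundles with trivial action make it into an $\Inf(\ko)$-algebra with underlying ring $\ko$.

\begin{thm}\label{Thm:equivariant}
The space of $\Inf(\ko)$-algebra maps $\rG\kq\to\ko_{C_2}$ is contractible, and it consists of equivalences.
\end{thm}
\begin{proof}
Let $g:\Phi\to\T$ be the $\ko$-algebra over $\T$ which corresponds to $\ko_{C_2}$ under \eqref{Eq:recollement}. By Proposition \ref{Prop:Ltype} and Theorem \ref{Thm:recognition}(ii) and (iii), it suffices to show that $\Phi$ is of L-type. Note that $\Phi$ is connective.

The fixed points $(\ko_{C_2})^{C_2}$ have homotopy ring $\pi_*\ko\otimes RO(C_2)$, and the transfer is multiplication by the regular representation. Hence $\ko[1/2]\to\Phi[1/2]$ is an equivalence.

The cofiber of $g$ is also the cofiber of $(\ko_{C_2})^{C_2}\to\ko^{hC_2}$. The homotopy of $\tau_{<0}\KO$ lies in degrees at most $-4$, so $\pi_n\ko^{hC_2}\cong\pi_n\KO^{hC_2}$ for $n\geq-3$. By the completion theorem \cite{AS}, this group is the completion of $\pi_n\KO\otimes RO(C_2)$ at the augmentation ideal, namely $\pi_n\KO\oplus(\pi_n\KO)^\wedge_2$. So $\pi_n\cof(g)$ is uniquely $2$-divisible for $n\geq-3$, and the homotopy of $\cof(g)/2$ lies in degrees at most $-3$. The same holds for $\tau_{<0}(\T)/2$, by Lemma \ref{Lem:ku}(ii). It then holds for the fiber of the map between them, which is $\cof(\Phi\to\tau_{\geq0}(\T))/2$. This last spectrum is connective, so it vanishes.

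The arithmetic square now shows that $\Phi$ is the pullback described in Theorem \ref{Thm:recognition}(i). Thus $\Phi\simeq\lR$ as $\ko$-algebras.
\end{proof}

The motivic spectrum $\kq$ carries norms \cite{Shin}. The next result shows that norms do not distinguish the two sides of Theorem \ref{Thm:equivariant}.

\begin{Prop}\label{Prop:norms}
Any two refinements of the algebra $\rG\kq\simeq\ko_{C_2}$ to a $C_2$-$\Einf$-ring are equivalent.
\end{Prop}
\begin{proof}
By the main theorem of \cite{Yang}, a refinement of an algebra $E$ in $\Sp^{C_2}$ amounts to a lift of the Tate-valued norm $(E^e)_{hC_2}\to(E^e)^{tC_2}$ along $\Phi^{C_2}E\to(E^e)^{tC_2}$. Here the orbits are formed in rings. In our case, the space of refinements is therefore $X^{hC_2}$, for an action of $C_2$ on a fiber $X$ of $\Map(\ko,\rR\kq)\to\Map(\ko,\T)$.

By Theorem \ref{Thm:recognition}(i), and because $\ko$ is connective, $X$ is a fiber of
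\[\Map(\ko,\KO[1/2])\simeq\Map(\ko,\ko[1/2])\longrightarrow\Map(\ko,\T[1/2])\simeq\Omega^{\infty+4}\T[1/2].\]
The target has homotopy groups $\Q_2$ in degrees divisible by $4$, and $0$ otherwise. By Lemma \ref{Lem:odd}, the map is injective on $\pi_0$, and $X$ is either empty or simply connected with rational homotopy groups. Rational representations of $C_2$ have no higher cohomology. So $X^{hC_2}$ is empty or connected.
\end{proof}

\subsection{Arbitrary base schemes}

For a qcqs scheme $S$, let $\KQ_S$ be the pullback of the algebra $\KQ_\Z$ of \cite[\S8]{CHN}. Over $\Q$ and $\R$ this is the usual Hermitian K-theory spectrum. Let $\kq_S$ be its very effective cover, formed in $\SH(S)$. The very effective spectra are those generated under colimits and extensions by the $\Sigma^\infty_+X$ with $X$ smooth over $S$. We use the continuity and localization properties of $\SH$ \cite[App.\ C]{Hoy}, and cdh descent \cite{Cis}.

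\begin{thm}\label{Thm:base}
For every qcqs scheme $S$, there is an equivalence of algebras $\kq_S[\rho^{-1}]\simeq\lR\otimes\mathbf 1_S[\rho^{-1}]$ in $\SH(S)$.
\end{thm}
\begin{proof}
Write $S_\Q=S\times\Spec(\Q)$.

\medskip
\textbf{Step 1:} \emph{Both $\kq_S$ and $\kq_\Q$ pull back to $\kq_{S_\Q}$.} The argument follows that of \cite{Pel} for slices. Call a spectrum \emph{negative} if its homotopy vanishes in degrees $\geq0$. Call $C\in\SH(S)$ negative if $\Gamma(X,C)$ is negative for all smooth $X$ of finite presentation. A map $E'\to E$ is a very effective cover exactly when $E'$ is very effective and the cofiber is negative. Pullbacks preserve very effective spectra. So it suffices to show that pullback along $S_\Q\to S$ and along $S_\Q\to\Spec(\Q)$ preserves negative objects.

Negative spectra are closed under finite limits and filtered colimits. The first case follows by continuity, since $S_\Q=\lim_nS[1/n]$. For the second, let $C\in\SH(\Q)$ be negative. We claim that $\Gamma(Y,C)$ is negative for every qcqs $\Q$-scheme $Y$. By continuity and localization, we may assume that $Y$ is reduced and of finite type. Choose a resolution of singularities $\tilde Y\to Y$ which is an isomorphism outside a nowhere dense closed subscheme $Z$, whose preimage $\tilde Z$ is also nowhere dense. By cdh descent,
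\[\Gamma(Y,C)\simeq\Gamma(\tilde Y,C)\times_{\Gamma(\tilde Z,C)}\Gamma(Z,C).\]
The claim follows by induction on $\dim Y$.

\medskip
\textbf{Step 2:} \emph{Schemes over $\Q$.} The fields $\Q$ and $\R$ have a unique ordering. By \cite[Thm.\ 35]{Bac}, the functors
\[\Sp\longrightarrow\SH(\Q)[\rho^{-1}]\longrightarrow\SH(\R)[\rho^{-1}]\]
are therefore equivalences, and the inverse of their composite is real realization. By Step 1, $\kq_\Q$ pulls back to $\kq_\R$. So Theorem \ref{Thm:main} gives the result over $\Q$. Using Step 1 again, we pull it back to $S_\Q$.

\medskip
\textbf{Step 3:} \emph{The general case.} Over $\F_p$ the map $\rho$ is nilpotent, since $K^{MW}_2(\F_p)=0$. By localization, $\SH(S)[\rho^{-1}]\to\SH(S[1/n])[\rho^{-1}]$ is an equivalence for all $n\geq1$. By continuity, so is the symmetric monoidal functor $\SH(S)[\rho^{-1}]\to\SH(S_\Q)[\rho^{-1}]$. By Step 1, it sends $\kq_S[\rho^{-1}]$ to $\kq_{S_\Q}[\rho^{-1}]$. We conclude by Step 2.
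\end{proof}

\subsection{The polynomial fracture square does not lift to $\E9$-rings}

Let $\HZ_{(2)}[t]$ be the $\Einf$-ring associated with the commutative differential graded algebra $\Z_{(2)}[t]$, with $|t|=4$ and zero differential. Its underlying $\E1$-ring is the one in \eqref{Eq:old}.

\begin{Prop}\label{Prop:E9}
The rings $(\rR\kq)_{(2)}$ and $\HZ_{(2)}[t]$ are not equivalent as $\E9$-rings. Hence \eqref{Eq:old}, with this structure on $\HZ_{(2)}[t]$, does not refine to an equivalence of $\E{n}$-rings for any $9\leq n\leq\infty$.
\end{Prop}
\begin{proof}
On homology classes of degree $4$, the operation $Q^{12}$ is the top Dyer--Lashof operation of an $\E9$-ring \cite[Ch.\ III]{BMMS}. It is preserved by maps of $\E9$-rings. In each of our two rings, all generators of $\pi_4$ have the same mod $2$ Hurewicz image. It therefore suffices to show that $Q^{12}x\neq0$ in $H_*(\rR\kq)$ and that $Q^{12}t=0$ in $H_*(\HZ_{(2)}[t])$.

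By Propositions \ref{Prop:Ltype} and \ref{Prop:fiber}, there is a map of $\HH$-algebras $\rR\kq\otimes\HH\to\Ht$ sending $x$ to $s^{-4}$. The total operation $Q=\sum_iQ^i$ satisfies $Q(s)=s^2+s$, so $Q(s^{-1})=\sum_{k\geq2}s^{-k}$. Hence
\[Q^{12}(s^{-4})=(Q^3s^{-1})^4=s^{-16}\neq0 .\]

The ring $\HZ_{(2)}[t]$ is graded by the degree in $t$. So the power operation on $t$ factors through the summand of degree $2$, as a map
\[P:(S^4\otimes S^4)_{hC_2}\simeq\Sigma^4\RP^\infty_4\longrightarrow\Sigma^8\HZ_{(2)} .\]
The class $Q^{12}t$ is the image under $P$ of the generator of $H_{16}(\Sigma^4\RP_4^\infty)$. Let $a$ generate $H^1(\RP^\infty)$. The cohomology of $\Sigma^8\HZ_{(2)}$ is generated by its bottom class, so the image of $P^*$ lies in the module generated by $\Sigma^4a^4$ over the Steenrod algebra. This module is spanned by the classes $\Sigma^4a^{2^k}$ with $k\geq2$. As $12$ is not a power of $2$, it vanishes in degree $16$. Thus $Q^{12}t=0$.
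\end{proof}

\begin{Question}
What is the largest $n\leq8$ for which $\lR$ is $2$-locally equivalent to $\HZ_{(2)}[t]$ as an $\E{n}$-ring? Is there an $\Einf$-map $\HZ\to\LR_{(2)}$? We settle neither question here.
\end{Question}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
$\alpha$, $\beta$ & Generators of $\pi_4\ko$ and $\pi_2\ku$ & \S1.1\\
$M_\C$ & The base change $M\otimes_\ko\ku$ & \S1.1\\
$\HH$, $s$ & The ring $\HH\F_2$, and the generator of $\pi_{-1}\Ht$ & \S1.2\\
$\rR$, $\rC$, $\rG$ & Real, complex and equivariant Betti realization & \S1.3\\
$\Inf$ & Inflation $\Sp\to\Sp^{C_2}$ & \S1.3\\
$\gamma$, $w$ & The maps from $\LR$ and $\rR\kq$ to $\rR\KW$ & \S1.3\\
$\tau$, $\iota$ & The maps from $\ko$ to $\LR$ and $\rR\kq$ & \S1.3, \S3.1\\
$\xi$, $\phi$ & The maps from $\lR$ and $\rR\kq$ to $\T$ & \S3.2, \S3.1
\end{tabular}
\end{center}

\end{document}
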